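\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{On the basin of a superattracting variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An invariant subvariety $V$ of an endomorphism of $\PP^k$ is
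superattracting if some iterate squares the distance to $V$. We prove
that almost every orbit in the basin of $V$ is shadowed by an orbit in
$V$. Outside the basins of smaller superattracting varieties, this
correspondence is absolutely continuous in both directions. No
hyperbolicity or invariant fibration is assumed, and $V$ may be
singular and of any dimension. We also prove that every Fatou component
in the basin has an iterate which meets $V$. It follows that the basin
of a superattracting curve contains no wandering domain. For a regular
polynomial endomorphism of $\CC^k$, it follows that the escaping part
of the Julia set has zero volume if and only if the Julia set of the
map at infinity does.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basin of a smooth hyperbolic attractor is foliated by stable
manifolds, and this foliation is absolutely continuous. Questions about
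Lebesgue typical orbits in the basin thus become questions about the
attractor \cite{BR75,PS89}. Holomorphic dynamics provides many
attracting sets to which this theory does not apply. The basic one is
the hyperplane at infinity $\Pi$ of a \emph{regular} polynomial map of
$\CC^k$, that is, one which extends holomorphically to $\PP^k$. Its
basin contains all unbounded orbits, and the map induced on $\Pi$ can
be any endomorphism of $\PP^{k-1}$ of degree at least two. More
generally, every invariant component of the critical set is attracting;
see \cite{FS94} for $k=2$.

How much of the dynamics in such a basin is determined by the dynamics
on the attracting set? Bedford and Jonsson \cite{BJ00} constructed
stable disks through all points in the support of the equilibrium
measure of $f|_\Pi$ when that set is expanding, and through almost all
points for that measure in general. This measure is singular with
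respect to volume except for Latt\`es maps \cite{BD05}, and it does not
see the Fatou set.

From the topological point of view, the main question is whether
Sullivan's theorem on the absence of wandering domains \cite{Su85}
passes from an invariant curve to its basin. Wandering domains do exist
for endomorphisms of $\PP^2$ \cite{ABDPR}. Lilov \cite{Li04} excluded
them near a superattracting fiber of a \emph{skew product}. Attracting
fibers of skew products were treated, under additional hypotheses, in
\cite{PS18,Ji20,JS22}. Ji \cite{Ji23} proved that the Julia set in the
basin of such a fiber has zero volume if the fiber map satisfies
suitable conditions of non-uniform hyperbolicity. All these results use
the invariant fibration.

Here we answer both the measure theoretical and the topological
question for superattracting varieties, with no fibration and no
assumption on the restricted map. As far as we know, the results are
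new already for regular polynomial maps of $\CC^2$. The obstacle is
that an orbit could approach the critical set of the restricted map as
fast as it approaches the variety. We show that, for typical orbits,
this happens only in the basin of a smaller superattracting variety.

\subsection{Superattracting varieties and their basins}

Let $f$ be a holomorphic endomorphism of $\PP^k=\PP^k(\CC)$ of
algebraic degree $d\ge2$. We write $\dist$ and $\vol$ for the
Fubini--Study distance and volume. A \emph{variety} is a nonempty
irreducible algebraic subset $V\subset\PP^k$. We denote by $\vol_V$ the
induced volume on its regular part, which is the counting measure if
$V$ is a point.

\begin{definition}
A variety $V$ is \emph{superattracting} if there are $t\ge1$ and $C>0$
such that $f^t(V)=V$ and
\[
\dist(f^t(x),V)\le C\dist(x,V)^2\quad\text{for all }x\in\PP^k.
\]
\end{definition}

Periodic components of the critical set are superattracting (see
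Lemma~\ref{l.criterion}). So are periodic points with nilpotent
derivative, and $\PP^k$ itself. There are at most countably many
superattracting varieties, since $V=\bigcap_n f^{nt}(U)$ for every
small neighborhood $U$ of $V$, and $U$ may be taken from a fixed
countable family.

The \emph{basin} $\B(V)$ is the open set of points $x$ with
$\dist(f^n(x),f^n(V))\to0$. We put
\[
\B^\circ(V)=\B(V)\setminus\bigcup_{W\subsetneq V}\B(W)
\qquad\text{and}\qquad K(V)=V\cap\B^\circ(V),
\]
where $W$ runs over superattracting varieties. The set $K(V)$ is
compact, and
\begin{equation}\label{eq.strata}
\B(V)=\bigcup_{W\subset V}\B^\circ(W).
\end{equation}

\begin{definition}
Two points $x,y$ are \emph{superasymptotic} if there is $c>0$ such that
$\dist(f^n(x),f^n(y))\le\exp(-e^{cn})$ for all large $n$. We denote by
$W^{ss}(S)$ the set of points superasymptotic to some point of $S$.
\end{definition}

The \emph{Fatou set} $\F(f)$ is the largest open set on which the
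iterates of $f$ are equicontinuous, and the \emph{Julia set} $\J(f)$ is
its complement. The subsets $\F(f|_V)$ and $\J(f|_V)$ of an invariant
variety $V$ are defined in the same way. A component of the Fatou set
is \emph{wandering} if it is not preperiodic. None of the notions in
this subsection changes when $f$ is replaced by an iterate, so results
on invariant varieties apply to periodic ones.

\subsection{Statement of the results}

In view of \eqref{eq.strata}, our first result describes almost every
orbit in the basin.

\begin{maintheorem}\label{t.A}
Let $V=f(V)$ be a superattracting variety. Then
\begin{enumerate}
\item almost every point of $\B^\circ(V)$ is superasymptotic to a point
of $K(V)$;
\item a Borel set $S\subset K(V)$ satisfies $\vol(W^{ss}(S))=0$ if and
only if $\vol_V(S)=0$.
\end{enumerate}
\end{maintheorem}

The same correspondence respects the Fatou and Julia sets.

\begin{maintheorem}\label{t.B}
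Let $V=f(V)$ be a superattracting variety. Then
\begin{enumerate}
\item every Fatou component which meets $\B(V)$ has a forward image
which meets $V$;
\item $\vol(\J(f)\cap\B^\circ(V))=0$ if and only if
$\vol_V(\J(f|_V)\cap K(V))=0$.
\end{enumerate}
\end{maintheorem}

For polynomial maps the smaller varieties disappear from the
statements. A probability measure is \emph{physical} if its
\emph{statistical basin}, the set of $x$ for which
$\frac1n\sum_{j<n}\delta_{f^j(x)}$ converges to it, has positive
volume.

\begin{maintheorem}\label{t.C}
Let $f$ be a regular polynomial endomorphism of $\CC^k$, with
$k,d\ge2$, and let $f_\Pi$ be the induced map of the hyperplane at
infinity.
\begin{enumerate}
\item The set $\J(f)\cap\B(\Pi)$ has zero volume in $\PP^k$ if and only
if $\J(f_\Pi)$ has zero volume in $\Pi$.
\item The physical measures of $f$ supported in $\Pi$ are exactly the
physical measures of $f_\Pi$. Their statistical basins cover almost all
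of $\B(\Pi)$ if and only if they cover almost all of $\Pi$.
\item If $f_\Pi$ has no wandering Fatou component, then $f$ has none in
$\B(\Pi)$.
\end{enumerate}
\end{maintheorem}

For curves, Sullivan's theorem gives an unconditional conclusion.

\begin{maincorollary}\label{t.D}
Let $V=f(V)$ be a superattracting curve in $\PP^k$. Then no wandering
Fatou component meets $\B(V)$, and $\J(f)\cap\B(V)$ has zero volume if
and only if $\J(f|_V)$ has zero area. In particular, every point in a
wandering Fatou component of a regular polynomial endomorphism of
$\CC^2$ has a bounded orbit.
\end{maincorollary}

Section~\ref{s.slow} shows that typical orbits approach the critical
set of $f|_V$ slowly. From this we obtain Theorem~\ref{t.A} in
Section~\ref{s.ac} and Theorem~\ref{t.B} in Section~\ref{s.fatou}.
Theorem~\ref{t.C} and Corollary~\ref{t.D} are deduced in
Section~\ref{s.appl}.

\section{Slow approach to the critical set}\label{s.slow}

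Theorems~\ref{t.A} and~\ref{t.B} are clear when $V$ is a point. In
Sections~\ref{s.slow}--\ref{s.fatou} we fix a superattracting variety
$V$ of dimension $m$, with $1\le m\le k$. Passing to an iterate, we
assume that $f(V)=V$ and
\begin{equation}\label{eq.cube}
\dist(f(x),V)\le\dist(x,V)^3\quad\text{for $x$ near $V$}.
\end{equation}
We write $K=K(V)$ and $B_V(v,r)=V\cap B(v,r)$ for $v\in V$, and we fix
a Lipschitz constant $L\ge2$ for $f$. The map $f$ permutes the
superattracting subvarieties of $V$, and their basins are open. Hence
$f(K)\subset K$, and every orbit in $\B^\circ(V)$ converges to $K$. The
letters $C,c$ denote positive constants which may change from line to
line.

For a homogeneous polynomial $u$ and $x\in\PP^k$, let $|u(x)|$ be the
modulus of $u$ at a unit vector representing $x$. We form $u\circ f^n$
using a homogeneous lift of $f$. Since $f$ is finite, we can fix a
nonconstant homogeneous polynomial $h$, with $|h|\le1/2$, such that
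$Z=V\cap\{h=0\}$ is a proper subset of $V$ containing $\Sing V$, the
set $V\cap f^{-1}(\Sing V)$, and the regular points $v$ at which $Df$
is not injective on $T_vV$.

We call a point $x$ \emph{slow} if, for every $\gamma>0$,
\[
|h(f^n(x))|\ge\exp(-e^{\gamma n})\quad\text{for all large }n.
\]
If $f$ is replaced by $f^q$, we replace $h$ by a multiple of
$\prod_{i<q}h\circ f^i$, and the slow points remain the same. A point
superasymptotic to a slow point is slow.

\begin{theorem}\label{t.slow}
Almost every point of $\B^\circ(V)$ and $\vol_V$-almost every point of
$K$ is slow. Moreover, the points of $\B^\circ(V)$ which are not slow
form a set of zero length
\begin{enumerate}
\item in almost every complex line through any given point of $\PP^k$;
\item in $V$, if $V$ is a curve.
\end{enumerate}
\end{theorem}

Here length means one-dimensional Hausdorff measure. In
Subsection~\ref{ss.basin} we derive Theorem~\ref{t.slow} from the next
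statement, which concerns only the restricted map.

\begin{theorem}\label{t.radius}
For every $\gamma>0$ there are $j\ge1$ and $r_0>0$ with the following
property. If $v\in V$, $\dist(v,K)\le r_0$ and $r\le r_0$, then
$f^j(B_V(v,r))$ contains a ball $B_V(v',r^{e^{\gamma j}})$.
\end{theorem}

This is in the spirit of the estimates of Favre and Jonsson \cite{FJ03}
on asymptotic multiplicities in dimension two. The use of recurrence to
produce a periodic subvariety goes back to Favre and Gignac; see
\cite{Gi14}.

\subsection{Algebraic estimates}

We use the {\L}ojasiewicz inequality repeatedly
\cite[Section~2.6]{BCR}. It says that if $Y\subset X$ are compact
semialgebraic sets, then a positive continuous semialgebraic function
on $X\setminus Y$ is bounded below by $c\dist(\cdot,Y)^C$. We set
$\dist(\cdot,\emptyset)=2$.

\begin{lemma}\label{l.criterion}
Let $W$ be a variety with $f^t(W)=W$, and let $u_1,\dots,u_p$ generate
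its ideal. If every $u_i\circ f^t$ vanishes to order at least two at
every point of $W$, then $W$ is superattracting.
\end{lemma}

\begin{proof}
Taylor's formula gives $|u_i(f^t(x))|\le C\dist(x,W)^2$. Near a regular
point of $W$, the function $\max_i|u_i|$ is comparable to
$\dist(\cdot,W)$. So $\dist(f^{nt}(x),W)=O(\dist(x,W)^{2^n})$ near each
point of $W$ whose first $n$ images under $f^t$ are regular. Thus
$u_i\circ f^{nt}$ vanishes to order $2^n$ on a dense subset of $W$,
hence on all of $W$. Taylor's formula and the {\L}ojasiewicz inequality
now give $\dist(f^{nt}(x),W)\le C_n\dist(x,W)^{c2^n}$ on $\PP^k$, with
$c$ independent of $n$.
\end{proof}

A \emph{chart of radius $r$} at $v\in V$ is a holomorphic
$2$-bi-Lipschitz embedding $\vfi$ of the ball
$B(0,r)\subset\CC^m\times\CC^{k-m}$ in $\PP^k$ such that $\vfi(0)=v$
and $\vfi^{-1}(V)=B(0,r)\cap(\CC^m\times\{0\})$. Its image contains
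$B(v,r/2)$. We identify $\CC^m$ with $\CC^m\times\{0\}$ and write
$B^m(r)$ for its ball of radius $r$ about $0$.

\begin{lemma}\label{l.charts}
There is $b\ge1$ such that, for every $v\in V\setminus Z$,
\begin{enumerate}
\item there are charts of radius $|h(v)|^b$ at $v$ and at $f(v)$;
\item $\|Df(v)\xi\|\ge|h(v)|^b\|\xi\|$ for all $\xi\in T_vV$;
\item $f(B_V(v,r))\supset B_V(f(v),r|h(v)|^b)$ for all $r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in V$ be regular, and use unitary affine coordinates centered at
$w$. Among fixed generators of the ideal of $V$ there are $k-m$ whose
joint differential at $w$ has least singular value at least
$\sigma=c\dist(w,\Sing V)^C$. Their second derivatives are uniformly
bounded. By the implicit function theorem, in a box of size $c\sigma$
their common zero set is a graph $y=\psi(x)$ over $T_wV$, with
$\|D\psi\|\le1/10$. This graph is connected and has dimension $m$, so
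it coincides with $V$ in the box. Then $(x,y)\mapsto(x,y+\psi(x))$ is a
chart.

Items (1) and (2) now follow from the choice of $Z$ and the
{\L}ojasiewicz inequality. Multiplicative constants are absorbed in $b$
because $|h|\le1/2$. Item (3) follows, with a larger $b$, from Cauchy's
estimates and the inverse function theorem in these charts.
\end{proof}

\begin{lemma}\label{l.porous}
For each algebraic set $Y\subsetneq V$ there is $c>0$ such that every
ball $B_V(v,r)$ with $r\le1$ contains a point at distance at least $cr$
from $Y$. Consequently, if a homogeneous polynomial $u$ does not vanish
identically on $V$, then $\sup_{B_V(v,r)}|u|\ge cr^C$, with constants
depending on $u$.
\end{lemma}

\begin{proof}
By Lelong's monotonicity theorem, a ball of radius $r\le1$ in a fixed
variety of dimension $p$ has volume comparable to $r^{2p}$. So
$Y\cap B(v,2r)$ is covered by $C\theta^{2-2m}$ balls of radius
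$\theta r$, for any $\theta<1$. The $\theta r$-neighborhood of $Y$
therefore fills a proportion at most $C\theta^2$ of $B_V(v,r)$. Take
$\theta$ small. The last assertion follows from the {\L}ojasiewicz
inequality.
\end{proof}

\begin{lemma}\label{l.harnack}
Let $g$ be a holomorphic map from the unit ball of $\CC^p$ to $\PP^k$
whose image has diameter at most $1$. If a homogeneous polynomial $u$
has no zero on this image, then $|u(g(z))|\le C_u|u(g(0))|^{1/3}$ for
$|z|\le1/2$.
\end{lemma}

\begin{proof}
In affine coordinates centered at $g(0)$, the function $|u\circ g|$ is
comparable to the modulus of a bounded holomorphic function without
zeros. Apply Harnack's inequality on each complex line through $0$.
\end{proof}

\subsection{Fast collapse produces a superattracting variety}

\begin{proof}[Proof of Theorem~\ref{t.radius}]
Suppose that the statement fails for some $\gamma$. Let
$\Bbbk\subset\CC$ be a countable algebraically closed field over which
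$f$, $V$ and $h$ are defined. Let $\Y$ be the countable family of
algebraic subsets of $V$ defined over $\Bbbk$. For each $Y\in\Y$ fix
generators of its ideal with coefficients in $\Bbbk$. For $t\ge1$, let
$Y^{[t]}\in\Y$ be the set of points of $V$ at which $u\circ f^t$
vanishes to order at least two for each of these generators $u$.

\smallskip
\emph{Step 1: exponents.} Fix $j\ge1$. There are balls $B_V(v_i,r_i)$,
with $r_i\to0$ and $\dist(v_i,K)\to0$, whose images under $f^j$ contain
no ball of $V$ of radius $r_i^{e^{\gamma j}}$. By Lemma~\ref{l.porous}
and a diagonal argument, there are points $x_i\in B_V(v_i,r_i/2)$ such
that, for each $Y\in\Y\setminus\{V\}$, we have $\dist(x_i,Y)\ge r_i^2$
for all large $i$.

Taking $Y=Z$, we get a chart $\vfi_i$ of radius $r_i^{a_0}$ at $x_i$,
where $a_0\ge3$ does not depend on $j$. Put
$D_i=\vfi_i(B^m(r_i^{a_0}/2))\subset B_V(v_i,r_i)$. Let $u$ be a
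homogeneous polynomial over $\Bbbk$ and let $n\ge0$. Either
$u\circ f^n$ vanishes on $V$, or it has no zero in
$\vfi_i(B^m(r_i^{a_0}))$ for large $i$. In both cases
Lemma~\ref{l.harnack} gives
\begin{equation}\label{eq.sup}
\sup_{f^n(D_i)}|u|\le C_u|u(f^n(x_i))|^{1/3}\quad\text{for large }i.
\end{equation}
Pass to a subsequence along which all the limits
\[
\ell_n(Y)=\lim_{i\to\infty}
\frac{\log\dist(f^n(x_i),Y)}{\log r_i}\in[0,\infty],
\qquad n\ge0,\ Y\in\Y,
\]
exist. Choose $A$ such that $|h|^b\ge c\dist(\cdot,Z)^A$ on $V$, and
define $a_{n+1}=a_n+A\ell_n(Z)$. We claim that, as $i\to\infty$,
\begin{equation}\label{eq.inner}
f^n(D_i)\supset B_V\big(f^n(x_i),r_i^{a_n+o(1)}\big),
\qquad\text{and that}\qquad \ell_n(Z)\le Ca_n,
\end{equation}
with $C$ independent of $n$ and $j$. The inclusion is clear for $n=0$.
The inclusion at time $n$ implies the inequality at time $n$, by
Lemma~\ref{l.porous} and \eqref{eq.sup} with $u=h$. It then implies the
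inclusion at time $n+1$, by Lemma~\ref{l.charts}(3). This proves the
claim.

The choice of the balls forces $a_j\ge e^{\gamma j}$. Set
\[
g_n=\log(a_{n+1}/a_n)\in[0,C],\qquad
\lambda_n(Y)=\min\{1,\ell_n(Y)/a_n\}.
\]

\smallskip
\emph{Step 2: relations between the exponents.} The following hold for
all $n\ge0$, $t\ge1$ and $Y,Y'\in\Y$. The constants may depend on
$Y,Y',t$, but not on $n$ or $j$.
\begin{enumerate}
\item[(a)] $\lambda_n(V)=1$, and $\lambda_n(Y)=0$ if
$Y\cap K=\emptyset$.
\item[(b)] $\lambda_n(Y\cup Y')=\max\{\lambda_n(Y),\lambda_n(Y')\}$,
and\\ $\lambda_n(Y\cap Y')\ge c\min\{\lambda_n(Y),\lambda_n(Y')\}$.
\item[(c)] $\lambda_{n+1}(f(Y))\ge c\lambda_n(Y)$ and
$\lambda_n(V\cap f^{-1}(Y))\ge c\lambda_{n+1}(Y)$.
\item[(d)] $g_n\le C\lambda_n(Z)$.
\item[(e)] If $\lambda_{n+t}(Y)\exp(g_{n+1}+\dots+g_{n+t-1})>12$, then
$\lambda_n(Y^{[t]})\ge c$.
\end{enumerate}
Item (a) holds because $\dist(f^n(x_i),K)\to0$. Items (b)--(d) follow
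from the {\L}ojasiewicz inequality, the Lipschitz property of $f$, and
\eqref{eq.inner}.

The hypothesis of (e) implies $\ell_{n+t}(Y)>12a_{n+1}$. For large $i$,
let $y=f^n(x_i)$ and $s=r_i^{2a_{n+1}}$, and take any $z$ in the ball
$B(y,s)$ of $\PP^k$. By \eqref{eq.cube}, there is $w\in V$ within $s^3$
of $f(z)$. Then $w\in B_V(f(y),2Ls)\subset f^{n+1}(D_i)$. For each
generator $u$ of the ideal of $Y$, inequality \eqref{eq.sup} gives
$|u(f^{t-1}(w))|\le s^2$. Hence $|u(f^t(z))|\le Cs^2$ throughout
$B(y,s)$. By Cauchy's estimates, $u\circ f^t$ and its first derivatives
are $O(s)$ at $y$. The {\L}ojasiewicz inequality yields
$\dist(y,Y^{[t]})\le Cs^c$, and (e) follows.

\smallskip
\emph{Step 3: recurrence.} The sequences
$\xi=(\lambda_n,g_n)_{n\ge0}$ in $[0,1]^\Y\times[0,C]$ which satisfy
(a)--(e), with the constants just found, form a compact metrizable
space invariant under the shift. For each $j$ we have constructed a
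point of this space with $g_0+\dots+g_{j-1}\ge\gamma j-\log a_0$.
Take a limit of the corresponding empirical measures, and then an
ergodic component. We obtain an ergodic probability measure $P$ with
$\int g_0\,dP>0$.

By (a), (b) and the descending chain condition, for each $\xi$ and $n$
there is a smallest $W_n\in\Y$ with $\lambda_n(W_n)>0$. It is
irreducible and it meets $K$. By (c) we have $f(W_n)=W_{n+1}$, so the
dimension of $W_n$ does not depend on $n$. For $P$-almost every $\xi$
we have $\sum g_n=\infty$. Then (d) shows that some $W_n$ lies in $Z$,
so that $W_0\ne V$.

Since $\Y$ is countable, there are a variety $W\subsetneq V$ and
$\theta>0$ such that the event $\{W_0=W,\ \lambda_0(W)\ge\theta\}$ has
positive measure. A typical $\xi$ in this event returns to it at
arbitrarily large times $t$. For such $t$ we have $f^t(W)=W$, and for
large ones the hypothesis of (e) holds with $n=0$ and $Y=W$. Therefore
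$W\subset W^{[t]}$. By Lemma~\ref{l.criterion}, $W$ is superattracting.
As $W$ meets $K$, this contradicts the definition of $K$.
\end{proof}

\subsection{From the variety to its basin}\label{ss.basin}

An orbit of length $N$ near $V$ is exponentially close to $V$ after
only $O(\log N)$ steps. We use a crude estimate during these steps, and
Theorem~\ref{t.radius} afterwards.

\begin{lemma}\label{l.volume}
For every $\gamma>0$ there is $\varrho>0$ such that the sets
\[
E(N,\eta)=\big\{x:\ \dist(f^i(x),K)<\varrho\text{ for }0\le i\le N,\quad
|h(f^N(x))|<\eta\big\}
\]
satisfy $\vol(E(N,\eta))\le C\eta^{e^{-\gamma N}}$ for all large $N$,
uniformly in $\eta\in(0,1)$. For each compact
$Q\subset V\setminus\Sing V$, the same holds for
$\vol_V(E(N,\eta)\cap Q)$.
\end{lemma}

\begin{proof}
Take $j$ and $r_0$ from Theorem~\ref{t.radius} for $\gamma/2$. Let
$\varrho<\min\{r_0/2,1/e\}$ be so small that \eqref{eq.cube} holds
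within distance $\varrho$ of $V$. Put $n=\lceil2\log_2N\rceil$ and
$r=L^{-2N}$.

If $z\in f^n(E(N,\eta))$, then $\dist(z,V)\le e^{-N^2}$, so $B(z,r/4)$
contains a ball $B_V(v,r/8)$. The first $N-n$ images of $B(z,r)$ have
diameter at most $2L^{-N}$ and stay within $r_0$ of $K$. Apply
Theorem~\ref{t.radius} once for each block of $j$ iterates. Then apply
Lemma~\ref{l.porous} to one of the polynomials $h\circ f^i$, $i<j$. We
obtain
\[
\sup_{z'\in B(z,r/4)}|h(f^{N-n}(z'))|\ge e^{-M},
\qquad M=CNe^{\gamma N/2}.
\]
On $B(z,r)$ this function is comparable to the modulus of a holomorphic
function bounded by $1$. We use the standard uniform integrability
theorem (see \cite[Section~4.4]{Ho90} and \cite{Ze01}): there are
$c,C>0$ such that each plurisubharmonic $\psi\le0$ on the unit ball
with $\sup_{B(0,1/2)}\psi\ge-1$ satisfies
$\int_{B(0,1/2)}e^{-c\psi}\le C$. It gives
\[
\vol\{z'\in B(z,r/4):|h(f^{N-n}(z'))|<\eta\}\le C\eta^{c/M}r^{2k}.
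\]
Summing over a maximal $r/4$-separated subset of $f^n(E(N,\eta))$, we
see that $f^n(E(N,\eta))$ has volume at most $C\eta^{c/M}$.

Some negative power of the Jacobian of $f$ is integrable. By H\"older's
inequality, there is $\beta\in(0,1)$ with
$\vol(f^{-1}(T))\le C\vol(T)^\beta$ for all Borel sets $T$. Iterating,
$\vol(f^{-n}(T))\le C\vol(T)^{\beta^n}$, with $C$ independent of $n$.
Since $\beta^n\ge N^{-C}$, we have $c\beta^n/M\ge e^{-\gamma N}$ for
large $N$. This proves the first estimate.

For the second, take $n=0$ and apply the integrability theorem in
coordinate balls of the manifold $V\setminus\Sing V$ centered at points
of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.slow}]
Fix $\gamma>0$ and $n\ge0$. Let $X$ be the set of points $x$ with
$\dist(f^i(x),K)<\varrho/2$ for all $i\ge n$. As $n$ varies these sets
cover $\B^\circ(V)$, and $K\subset X$ already for $n=0$. Put
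\[
\eta_N=\exp(-e^{2\gamma N}),\qquad T_N=f^{-n}(E(N,\eta_N^{1/4})),
\qquad \tau_N=e^{-N^2}.
\]
It is enough to treat the set $X'$ of those $p\in X$ for which
$|h(f^{n+N}(p))|<\eta_N$ for infinitely many $N$. By
Lemma~\ref{l.volume}, $\vol(T_N)\le C\exp(-ce^{\gamma N})$. When $n=0$,
the same holds for $\vol_V(T_N\cap Q)$. The Borel--Cantelli lemma gives
the first assertion of the theorem.

Fix $z_0\in\PP^k$. By polar coordinates and the Borel--Cantelli lemma,
almost every line through $z_0$ has the following property: in each
compact part of the line which omits $z_0$, the area of $T_N$ is
$o(\tau_N^2)$. Let $p\ne z_0$ be a point of $X'$ on such a line, and
let $N$ be large with $|h(f^{n+N}(p))|<\eta_N$. The disk of radius
$\tau_N$ about $p$ in the line contains a point $p'\notin T_N$. As
$L^{n+N}\tau_N\to0$, we must have $|h(f^{n+N}(p'))|\ge\eta_N^{1/4}$. By
Lemma~\ref{l.harnack}, $h\circ f^{n+N}$ has a zero on the line within
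$C\tau_N$ of $p$. It does not vanish identically on the line, so it has
$O(d^N)$ zeros there. Since $\sum d^N\tau_N<\infty$, the set $X'$ has
zero length in the line. If $V$ is a curve, the same argument applies
in coordinate disks of $V\setminus\Sing V$, with $n=0$.
\end{proof}

\section{Absolute continuity}\label{s.ac}

Here we prove Theorem~\ref{t.A}. As in Lilov's work \cite{Li04}, we
follow horizontal disks whose size decays more slowly than their
distance to $V$. In the absence of a fibration, we obtain them by a
graph transform.

\subsection{Horizontal disks and shadowing}

Given a small $\rho>0$, set
\[
\rho_j=\rho^{(3/2)^j},\qquad \delta_j=\rho_j^{2b},\qquad
R_j=\delta_j^{10},\qquad \eps_j=\delta_0^{30\cdot2^j}.
\]
Then $\eps_j\le\delta_j^{30}$, and $\eps_j=o(\delta_j^q)$ for every $q$
as $j\to\infty$. Throughout, $\rho$ is smaller than a constant
depending only on $f,V,h$. In particular $(4L)^j\le\delta_j^{-1}$ and
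$\prod_{i<j}(2/\delta_i)\le\delta_j^{-3}$.

A \emph{$\rho$-chain} of length $J\le\infty$ is a sequence
$(v_j)_{0\le j\le J}$ in $V$ such that $|h(v_j)|\ge\rho_j$ for all $j$,
and $\dist(f(v_j),v_{j+1})\le\eps_j$ for $j<J$. A holomorphic map
$\iota$ from an open subset of $V$ to $\PP^k$ is
\emph{$\rho$-horizontal at $v_0$} if it is defined on $B_V(v_0,4R_0)$
and satisfies $\dist(\iota(w),w)\le\eps_0/2$ there. The inclusion of
$V$ is an example.

\begin{lemma}\label{l.shadow}
Let $(v_j)$ be a $\rho$-chain of length $J$ and let $\iota$ be
$\rho$-horizontal at $v_0$. Then there is $w\in B_V(v_0,4R_0)$ such
that
\[
\dist(f^j(\iota(w)),v_j)\le\eps_j^{2/3}\quad\text{for all }j\le J.
\]
If $J=\infty$, then $w$ is the only point of this ball for which
$\dist(f^j(\iota(w)),v_j)\le R_j/4$ for all $j$.
\end{lemma}

\begin{proof}
Let $\vfi_j$ be a chart of radius $\rho_j^b$ at $v_j$. The map
$F_j=\vfi_{j+1}^{-1}\circ f\circ\vfi_j$ is defined and $4L$-Lipschitz
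on $B(0,\delta_j)$. Write $F_j=(A_j,Y_j)\in\CC^m\times\CC^{k-m}$ and
$\alpha_j(x)=A_j(x,0)$. By \eqref{eq.cube} and Lemma~\ref{l.charts},
\[
|Y_j(x,y)|\le|y|^2,\qquad |\alpha_j(0)|\le2\eps_j,\qquad
\|D\alpha_j(0)^{-1}\|\le\delta_j^{-1}.
\]
We construct holomorphic maps $\iota_j:B^m(2R_j)\to\CC^k$ with
$|\iota_j(x)-x|\le\eps_j$, starting from
$\iota_0=\vfi_0^{-1}\circ\iota\circ\vfi_0$. Given $\iota_j$, let
$\sigma_j=A_j\circ\iota_j$. Then $|\sigma_j-\alpha_j|\le4L\eps_j$, and
on $B^m(R_j)$ Cauchy's estimates give
\[
\|D\sigma_j-D\alpha_j(0)\|\le CR_j/\delta_j+C\eps_j/R_j\le\delta_j/2.
\]
So $\sigma_j$ is injective on $B^m(R_j)$, with $2/\delta_j$-Lipschitz
inverse. Its image contains the ball of radius $\delta_jR_j/2$ about
$\sigma_j(0)$. As $|\sigma_j(0)|\le C\eps_j$ and
$R_{j+1}=\delta_j^{15}$, this ball contains $B^m(2R_{j+1})$. There we
define $\iota_{j+1}=F_j\circ\iota_j\circ\sigma_j^{-1}$. Its first
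component is the identity, and its second is bounded by
$\eps_j^2=\eps_{j+1}$. This completes the construction.

The map $\Theta_j=\sigma_0^{-1}\circ\dots\circ\sigma_{j-1}^{-1}$ is
$\delta_j^{-3}$-Lipschitz on $B^m(2R_j)$, and
\begin{equation}\label{eq.disks}
f^j\circ\iota\circ\vfi_0\circ\Theta_j=\vfi_j\circ\iota_j.
\end{equation}
For finite $J$, let $x_J=0$ and $x_j=\sigma_j^{-1}(x_{j+1})$. From
$|x_j|\le(2/\delta_j)(|x_{j+1}|+C\eps_j)$ we get
\[
|x_j|\le\sum_{i\ge j}\eps_i\delta_i^{-5}\le2\eps_j^{5/6}.
\]
Thus $w=\vfi_0(x_0)$ has the required property. For $J=\infty$, take a
limit of such points.

Finally, suppose that $\dist(f^i(\iota(w)),v_i)\le R_i/4$ for $i\le j$.
Put $x_0=\vfi_0^{-1}(w)$, and for $i\ge1$ let $x_i$ be the first
component of $\vfi_i^{-1}(f^i(\iota(w)))$. Then $|x_i|<R_i$. By
induction and the injectivity of $\sigma_i$, we have
$\vfi_i^{-1}(f^i(\iota(w)))=\iota_i(x_i)$ and $x_{i+1}=\sigma_i(x_i)$.
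Hence
\begin{equation}\label{eq.back}
x_0=\Theta_j(x_j).
\end{equation}
The image of $\Theta_j$ has diameter at most $4\delta_j^7$, which gives
uniqueness.
\end{proof}

\begin{corollary}\label{c.partner}
Every slow point $x\in\B^\circ(V)$ is superasymptotic to a point of
$K$.
\end{corollary}

\begin{proof}
By \eqref{eq.cube}, $\dist(f^n(x),V)\le\exp(-c3^n)$ for large $n$. Fix
$n$ large and let $\rho=\exp(-(3/2)^n)$. Points $v_j\in V$ nearest to
$f^{n+j}(x)$ form an infinite $\rho$-chain. Lemma~\ref{l.shadow},
applied to the inclusion, gives $w\in V$ superasymptotic to $f^n(x)$.
Any $v\in V$ with $f^n(v)=w$ is superasymptotic to $x$. It lies in the
same basins as $x$, hence in $K$.
\end{proof}

\subsection{Regularity of the holonomy}

Let $V_\rho$ be the compact set of points of $V$ whose orbit is a
$\rho$-chain. If $\iota$ is $\rho$-horizontal at every point of a set
$Q\subset V_\rho$, Lemma~\ref{l.shadow} defines a map $H:Q\to V$,
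$v\mapsto w$. We call it the \emph{holonomy} of $\iota$.

\begin{lemma}\label{l.holonomy}
The set $Q$ is a countable union of sets on which $H$ is bi-Lipschitz.
In particular, $H(Q)$ is $\vol_V$-null if and only if $Q$ is.
\end{lemma}

\begin{proof}
It suffices to show that, for each $v\in Q$ and all $v'\in Q$ close
enough to $v$,
\begin{equation}\label{eq.bilip}
\tfrac19\dist(v,v')\le\dist(H(v),H(v'))\le9\dist(v,v').
\end{equation}
We use the construction of Lemma~\ref{l.shadow} along the orbit of $v$.
The maps $H_j=\Theta_j\circ\alpha_{j-1}\circ\dots\circ\alpha_0$ are
holomorphic and bounded by $1$ on $B^m(\delta_j^{11})$, and $H_0$ is
the identity. The map $\sigma_j^{-1}\circ\alpha_j$ moves points by at
most $C\eps_j/\delta_j$. Hence
$|H_{j+1}-H_j|\le C\eps_j\delta_j^{-4}$ on $B^m(\delta_{j+1}^{11})$,
and
\[
\|DH_{j+1}(0)-DH_j(0)\|\le
C\eps_j\delta_j^{-4}\delta_{j+1}^{-11}\le\delta_j.
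\]
It follows that $\|DH_j(0)-\mathrm{Id}\|\le1/2$ for all $j$.

Let $t=\dist(v,v')>0$ and $\xi=\vfi_0^{-1}(v')$, and choose $j$ with
$\delta_{j+1}^{23}<t\le\delta_j^{23}$. For $i\le j$, the point
$f^i(\iota(H(v')))$ is within $\eps_i^{2/3}$ of $f^i(v')$. So it is
within $\eps_i^{2/3}+L^it\le R_i/4$ of $f^i(v)$. By \eqref{eq.back},
\[
|\vfi_0^{-1}(H(v'))-H_j(\xi)|\le2\delta_j^{-3}\eps_j^{2/3}=o(t)
\quad\text{as }t\to0.
\]
The same bound holds with $v$ and $0$ in place of $v'$ and $\xi$.
Moreover,
\[
|H_j(\xi)-H_j(0)-DH_j(0)\xi|\le C\delta_j^{-22}t^2=o(t).
\]
Thus $\vfi_0^{-1}(H(v'))-\vfi_0^{-1}(H(v))=DH_j(0)\xi+o(t)$, which
gives \eqref{eq.bilip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Item (1) follows from Theorem~\ref{t.slow} and
Corollary~\ref{c.partner}.

For (2), cover $\PP^k$ by the closed unit polydisks of the standard
affine charts, and work near one of them, $\Delta$. There is $\kappa>0$
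such that the translations $\iota_y(w)=w+y$, with $y\in\CC^k$ and
$|y|\le\kappa\eps_0$, are $\rho$-horizontal at all points of
$V_\rho\cap\Delta$. Let $H_y$ be their holonomies. For measurable
$T\subset\CC^k$, Fubini's theorem gives
\begin{equation}\label{eq.fubini}
\int_{|y|\le\kappa\eps_0}\vol_V\{w:w+y\in T\}\,dy
=\int_T\vol_V\{w:|w-z|\le\kappa\eps_0\}\,dz.
\end{equation}

Suppose that $\vol_V(S)>0$. Almost every point of $S$ is slow. So for
some large $n$, with $\rho=\exp(-(3/2)^n)$, and for some $\Delta$, the
set $f^n(S)\cap V_\rho\cap\Delta$ contains a compact set $Q$ of
positive $\vol_V$-measure. For every $y$, the set $H_y(Q)$ is not null,
and $H_y(Q)+y\subset W^{ss}(Q)$. By \eqref{eq.fubini}, the Borel set
$W^{ss}(Q)$ has positive volume. Hence so has
$f^{-n}(W^{ss}(Q))\subset W^{ss}(S)$.

Suppose now that $\vol_V(S)=0$. Each superasymptotic pair $x,v$
satisfies
\begin{equation}\label{eq.rate}
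\dist(f^n(x),f^n(v))\le\exp(-2^n)\quad\text{for all large }n
\end{equation}
after $f$ is replaced by some iterate. There are countably many
iterates. So it suffices to show that the slow points $x$ satisfying
\eqref{eq.rate} for some $v\in S$ form a null set.

Given a large $n$ and a polydisk $\Delta$, let $\rho=\exp(-(3/2)^n)$
and $Q=f^n(S)\cap V_\rho\cap\Delta$. Let $T$ be the set of $z$ for
which there is $v\in Q$ with
\[
|z-v|\le\kappa\eps_0/2\qquad\text{and}\qquad
\dist(f^j(z),f^j(v))\le R_j/4\quad\text{for all }j.
\]
This is a Souslin set, so it is measurable. Each point $x$ under
consideration lies in $f^{-n}(T)$ for some $n$ and $\Delta$. By the
uniqueness in Lemma~\ref{l.shadow}, the set $\{w\in V:w+y\in T\}$ is
contained in $H_y(Q)$, which is null by Lemma~\ref{l.holonomy}. The
integrand on the right of \eqref{eq.fubini} is positive on $T$.
Therefore $T$ and $f^{-n}(T)$ are null.
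\end{proof}

\section{Fatou components in the basin}\label{s.fatou}

Theorem~\ref{t.B} is a consequence of the following pointwise
statement.

\begin{theorem}\label{t.pair}
Let $x$ be a slow point superasymptotic to $v\in K$. Then $x\in\F(f)$
if and only if $v\in\F(f|_V)$. In that case $f^n(x)$ and $f^n(v)$ lie
in the same component of $\F(f)$ for all large $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.B}]
By Theorems~\ref{t.slow}, \ref{t.A}(1) and~\ref{t.pair}, the sets
$\J(f)\cap\B^\circ(V)$ and $W^{ss}(\J(f|_V)\cap K)$ differ by a null
set. So (2) follows from Theorem~\ref{t.A}(2).

Let $\Omega$ be a Fatou component meeting $\B(V)$. By
\eqref{eq.strata}, it meets some $\B^\circ(W)$, $W\subset V$, in a set
of positive volume. If $W$ is a point, (1) is clear. Otherwise $\Omega$
contains a point of $\B^\circ(W)$ which is slow relative to $W$. We
apply Corollary~\ref{c.partner} and Theorem~\ref{t.pair} to $W$.
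\end{proof}

It remains to prove Theorem~\ref{t.pair}. For $0<\eta<1/(2L)$, consider
the dynamical ball
\[
\Gamma(v,\eta)=\{z\in\PP^k:\dist(f^j(z),f^j(v))\le\eta
\text{ for all }j\ge0\}.
\]
By Montel's theorem, its interior is contained in $\F(f)$.

\begin{lemma}\label{l.max}
If a closed holomorphic disk $D\subset B(v,\eta)$ has its boundary in
$\Gamma(v,\eta)$, then $D\subset\Gamma(v,\eta)$.
\end{lemma}

\begin{proof}
Suppose that $f^j(D)$ is within $\eta$ of $f^j(v)$. Then $f^{j+1}(D)$
is within $L\eta$ of $f^{j+1}(v)$, so it lies in the unitary affine
chart centered at that point. In this chart, balls about the center are
Euclidean balls. By the maximum principle, $f^{j+1}(D)$ is within
$\eta$ of $f^{j+1}(v)$.
\end{proof}

The next lemma spreads equicontinuity from one horizontal disk to a
ball of $\PP^k$.

\begin{lemma}\label{l.ball}
Let $v\in K\cap V_\rho$ be slow, and let $\iota$ be $\rho$-horizontal
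at $v$, with holonomy $H$. If the maps $f^j\circ\iota$ are
equicontinuous at $H(v)$, then $B(f^n(v),R_n^{120b}/4)\subset\F(f)$ for
all large $n$.
\end{lemma}

\begin{proof}
Write $v_n=f^n(v)$. Take $\varrho<1$ from Lemma~\ref{l.volume} for
$\gamma=1/10$, and let $\eta=\varrho/(10L)$. All the assertions below
hold for $n$ large.

In the notation of Lemma~\ref{l.shadow}, the map
$\iota'=\vfi_n\circ\iota_n\circ\vfi_n^{-1}$ is defined on
$B_V(v_n,R_n)$ and moves points by at most $2\eps_n$. The images of
$\vfi_0\circ\Theta_n$ shrink to $H(v)$. So by \eqref{eq.disks} and
equicontinuity, $\iota'$ takes values in $\Gamma(v_n,\eta)$.

Put $\rho'=R_n$, and let $\rho'_j$ and $\eps'_j$ be the sequences
attached to $\rho'$. Let $s=(\eps'_0)^2=R_n^{120b}$. Call
$z\in B(v_n,s)$ \emph{good up to time $J$} if
$|h(f^j(z))|\ge2\rho'_j$ for $0\le j\le J$. By \eqref{eq.cube} we have
$\dist(f^j(z),V)\le(\eps'_j)^2$. So if $z$ is good up to time $J$,
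points of $V$ nearest to its iterates form a $\rho'$-chain of length
$J$. The map $\iota'$ is $\rho'$-horizontal at the initial point of
this chain. Lemma~\ref{l.shadow} then gives
\begin{equation}\label{eq.good}
\dist(f^j(z),v_{n+j})\le2\eta\quad\text{for }0\le j\le J.
\end{equation}

Every point of $B(v_n,s)$ is good up to time $n$. Indeed, for $j\le n$
we have $|h(v_{n+j})|\ge\exp(-e^{2\gamma n})$, which is much larger
than both $L^ns$ and $\rho'$. For $j>n$ put
\[
T_j=E\big(j,(\rho'_j)^{1/4}\big)\qquad\text{and}\qquad
\tau_j=(\rho')^{(5/4)^j}.
\]
Since $\frac32e^{-\gamma}>\frac54$, Lemma~\ref{l.volume} gives
$\vol(T_j)\le\tau_j^3$.

Fix any $z_0\in B(v_n,s/4)$, and use unitary affine coordinates $\zeta$
centered at $z_0$. The area of $T_j\cap\{s/8\le|\zeta|\le s/2\}$ in a
line through $z_0$ is, on average over such lines, at most
$Cs^{-2k}\tau_j^3$. As $\sum_{j>n}Cs^{-2k}\tau_j<1$, we can fix a line
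in which this area is less than $\tau_j^2$ for all $j>n$.

Let $p$ be a point of this line with $s/4\le|\zeta(p)|\le s/3$. Suppose
that it first fails to be good at time $j$, so that $j>n$. By
\eqref{eq.good}, the disk of radius $2\tau_j$ about $p$ in the line
stays within $3L\eta<\varrho$ of $K$ up to time $j$. The disk of radius
$\tau_j$ contains a point $p'\notin T_j$. Thus
\[
|h(f^j(p'))|\ge(\rho'_j)^{1/4},\qquad\text{while}\qquad
|h(f^j(p))|<2\rho'_j.
\]
By Lemma~\ref{l.harnack}, $p$ is within $2\tau_j$ of one of the at most
$d^j\deg h$ zeros of $h\circ f^j$ on the line.

Since $\sum_{j>n}d^j\tau_j=o(s)$, some circle $|\zeta|=r$ of the line,
with $s/4\le r\le s/3$, consists of points which are good for all
times. By \eqref{eq.good} this circle lies in $\Gamma(v_n,2\eta)$, and
by Lemma~\ref{l.max} so does $z_0$. We conclude that
$B(v_n,s/4)\subset\Gamma(v_n,2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pair}]
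Passing to an iterate, assume \eqref{eq.rate}. Fix $n$ large, and put
$\rho=\exp(-(3/2)^n)$, $x'=f^n(x)$ and $v'=f^n(v)$. Then $v'$ is slow
and lies in $K\cap V_\rho$.

If $x\in\F(f)$, let $\iota$ be the translation, in an affine chart,
which sends $v'$ to $x'$. If $v\in\F(f|_V)$, let $\iota$ be the
inclusion. In the second case $v'\in\F(f|_V)$, because $v'$ is regular
and so the finite map $f^n|_V$ is open near $v$. In both cases $\iota$
is $\rho$-horizontal at $v'$, we have $H(v')=v'$ by uniqueness, and the
maps $f^j\circ\iota$ are equicontinuous at $v'$.

By Lemma~\ref{l.ball}, the ball $B(f^j(v'),R_j^{120b}/4)$ lies in
$\F(f)$ for large $j$. By \eqref{eq.rate} it contains $f^j(x')$. Since
$\F(f)$ is totally invariant, both $x$ and $v$ belong to $\F(f)$, and
all the assertions follow.
\end{proof}

\section{Polynomial maps and superattracting curves}\label{s.appl}

We now prove Theorem~\ref{t.C} and Corollary~\ref{t.D}. If $V=f(V)$ is
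a superattracting linear subspace of positive dimension, then $f|_V$ is
itself an endomorphism of a projective space, and all our results apply
to it.

A variety $W\subset V$ is superattracting for $f$ if and only if it is
superattracting for $f|_V$. One direction is clear. For the other,
choose $t$ as in the definition, both for $V$ in $\PP^k$ and for $W$ in
$V$. If $\dist(x,W)=r$, then $f^t(x)$ is within $Cr^2$ of a point
$v\in V$ with $\dist(v,W)\le Cr$. Hence $\dist(f^{2t}(x),W)\le Cr^2$.
In particular, the set $K(W)$ is the same for the two maps.

\begin{lemma}\label{l.bulge}
Let $V=f(V)$ be a superattracting curve or linear subspace. Then every
regular point of $V$ which lies in $\F(f|_V)$ lies in $\F(f)$.
\end{lemma}

\begin{proof}
Let $v$ be such a point. We first find arbitrarily small holomorphic
disks $D\subset V$, centered at $v$, with $\partial D\subset\F(f)$.

If $V$ is a curve, then $V\setminus K(V)\subset\F(f)$. By
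Theorem~\ref{t.slow}(2), almost every small coordinate circle about $v$
meets $K(V)$ only in slow points. These lie in $\F(f)$ by
Theorem~\ref{t.pair}.

If $V$ is linear, apply Theorem~\ref{t.slow}(1) to $f|_V$ and to each
superattracting $W\subset V$ of positive dimension. We get a line of
$V$ through $v$ on which almost every small circle about $v$ has the
following property. Each of its points $z$ either lies in the basin of
a superattracting point, or lies in some $\B^\circ(W)$ and is slow
relative to $W$. In the first case $z\in\F(f)$. In the second, $z$ is
superasymptotic to some $w\in K(W)$. Theorem~\ref{t.pair} for $f|_V$
shows that $w$ is in the Fatou set of the restriction to $W$. Then
Theorem~\ref{t.pair} for $f$ gives $z\in\F(f)$.

Now fix a small $\eta$. Since $v\in\F(f|_V)$, we can choose $D$ inside
$\Gamma(v,\eta/2)$. By equicontinuity along $\partial D$, all small
translates of $\partial D$ in an affine chart lie in $\Gamma(v,\eta)$.
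By Lemma~\ref{l.max}, $\Gamma(v,\eta)$ is a neighborhood of $v$ in
$\PP^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
The hyperplane $\Pi$ is superattracting, since its equation pulls back
to a multiple of its $d$-th power. Apply \eqref{eq.strata} and
Theorem~\ref{t.B}(2) to both $f$ and $f_\Pi$. Each of the two
conditions in (1) then says that, for every superattracting
$W\subset\Pi$, the Julia set of the restriction to $W$ meets $K(W)$ in
a $\vol_W$-null set. This proves (1).

Let $S\subset\PP^k$ be a Borel set with $W^{ss}(S)=S$. By
Theorem~\ref{t.A}, the set $S\cap\B(\Pi)$ is null if and only if
$\vol_W(S\cap K(W))=0$ for every superattracting $W\subset\Pi$. By
Theorem~\ref{t.A} for $f_\Pi$, this holds if and only if
$\vol_\Pi(S\cap\Pi)=0$. Take first for $S$ the statistical basin of a
measure supported in $\Pi$, which is contained in $\B(\Pi)$. Then take
the complement of the union of the statistical basins of the countably
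many physical measures. This proves (2).

Let $\Omega$ be a Fatou component meeting $\B(\Pi)$. By
Theorem~\ref{t.B}(1), some $f^n(\Omega)$ meets a component $U$ of
$\F(f_\Pi)$. By Lemma~\ref{l.bulge}, each component of $\F(f_\Pi)$ is
contained in a single component of $\F(f)$. So $\Omega$ is preperiodic
whenever $U$ is. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t.D}]
The basins of superattracting points lie in $\F(f)$, so the assertion
on volume is Theorem~\ref{t.B}(2).

Let $\pi:\widehat V\to V$ be the normalization, and let $\hat f$ be the
lift of $f|_V$. It has degree $d\ge2$, so $\widehat V$ is a sphere or a
torus. On a torus $\F(\hat f)$ is empty. On the sphere every component
of $\F(\hat f)$ is preperiodic, by Sullivan's theorem \cite{Su85}.

For each component $U$ of $\F(\hat f)$, the set
$U\setminus\pi^{-1}(\Sing V)$ is connected. By Lemma~\ref{l.bulge},
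$\pi$ maps it into a single component $\Omega(U)$ of $\F(f)$. We have
$f(\Omega(U))=\Omega(\hat f(U))$, so $\Omega(U)$ is preperiodic. Every
component of $\F(f)$ which meets $V$ is of this form, and
Theorem~\ref{t.B}(1) excludes wandering components in $\B(V)$. For the
last assertion, take for $V$ the line at infinity.
\end{proof}

\end{document}
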